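\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\df}[1]{\emph{#1}}

\begin{document}

\title{Short Proofs for Families of Planar DAGs\\ with Small Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Families of Planar DAGs with Small Twists}
\institute{}
\maketitle

\begin{abstract}
A twist in a topological order of a directed acyclic graph (DAG) is a set of pairwise crossing edges. A family of DAGs has bounded stack number exactly when its members have topological orders with twists of bounded size. N\"ollenburg and Pupyrev proved that twist size $3$ is achievable for single-source outerplanar DAGs, and twist size $4$ for monotone outerplanar DAGs and for outerpath DAGs.

We give short proofs of all three bounds. The vertices are inserted next to their neighbors, and a twist is counted directly at a well-chosen moment of this process. The same method yields their bound of $5$ for upward planar $3$-trees, and shows that these graphs admit layouts in $7$ stacks, in place of $85$.
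\end{abstract}

\section{Introduction}

Consider a directed acyclic graph (DAG) $G$ together with a \df{vertex order}, that is, a total order $<$ of its vertices with $u<v$ for every edge $(u,v)$. Two edges \df{cross} if their four endpoints are distinct and alternate in the order. A set of edges is a \df{stack} if no two of them cross, and a \df{twist} if every two of them cross. The \df{stack number} of $G$ is the least number of stacks into which its edges can be partitioned, over all vertex orders. The \df{twist size} of an order is the size of its largest twist.

Heath, Pemmaraju, and Trenk~\cite{HPT99} conjectured that outerplanar DAGs (oDAGs) have bounded stack number. Bhore et al.~\cite{BDMN23} confirmed this for several families of upward outerplanar graphs. N\"ollenburg and Pupyrev~\cite{NP23} then treated single-source oDAGs, monotone oDAGs, and outerpath DAGs, with no upwardness assumption. Jungeblut, Merker, and Ueckerdt~\cite{JMU25} proved the full conjecture, with a bound of $24776$. Their proof uses the theorem on monotone oDAGs as a black box.

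The proofs in~\cite{NP23} lay out two subgraphs recursively, cut each of the two orders into as many as six parts, and interleave the parts. To make the induction work, they carry bounds on the twists formed by edges between various parts. The three families need two, five, and nine such invariants, respectively, and each invariant is checked for each way of interleaving. We are not aware of another proof of these twist bounds.

\paragraph{Our Contributions.}
In Section~\ref{sect:odag}, where the three families are defined, we reprove the main theorem of~\cite{NP23} with the same constants.

\begin{theorem}[N\"ollenburg and Pupyrev~\cite{NP23}]
\label{thm:odag}
The following families have constant stack number, and their members have vertex orders with the stated twist size:
\begin{enumerate}[label=\textbf{\alph*.},topsep=2pt,itemsep=0pt]
\item single-source outerplanar DAGs, with twist size at most $3$;
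\item monotone outerplanar DAGs, with twist size at most $4$;
\item outerpath DAGs, with twist size at most $4$.
\end{enumerate}
\end{theorem}

We grow a single order by insertions, and we need no auxiliary twist bounds. For part~a, we stop as soon as every edge of a given twist has an endpoint in the current graph; the twist is then covered by four vertices, of which only three can contribute. For part~b, we work in rounds, so that every edge on which something remains to be built joins consecutive vertices; a twist then has at most two edges from its last round and two from earlier rounds. For part~c, the edges crossing a newly added edge are covered by three vertices.

The argument for part~a also applies to upward planar $3$-trees. In Section~\ref{sect:up3t} it gives the twist bound of~\cite[Theorem~2]{NP23}, and it lowers the bound of $85$ stacks obtained there to $7$.

\begin{theorem}
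\label{thm:up3t}
Every upward planar $3$-tree has a vertex order of twist size at most $5$ under which its edges can be partitioned into $7$ stacks.
\end{theorem}

\paragraph{Other Related Work.}
Inserting a vertex next to a neighbor is the classical way to lay out a directed tree in one stack; see~\cite{NoP89,HPT99}. The operations by which we build oDAGs are taken from~\cite{NP23}. The recursions of that paper can also be unrolled into insertions, and for outerpaths and $3$-trees our orders are essentially theirs. Our contribution is the counting, together with the insertion schedules for parts~a and~b.

Keeping the endpoints of an edge consecutive, in order to attach the next piece to it, is an idea used by Bhore et al.~\cite{BDMN23} for upward outerpaths. Assigning an edge to a stack by the color of its earlier endpoint goes back to layouts of undirected $k$-trees by Ganley and Heath~\cite{GH01}; see also~\cite{DW07}. Frati, Fulek, and Ruiz-Vargas~\cite{FFR13} first showed that upward planar $3$-trees have constant stack number. Stack layouts of planar DAGs of bounded treewidth are also studied by Schneider~\cite{Sch24}.

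\section{Preliminaries}
\label{sect:prel}

We write $uv$ for an edge whose direction is immaterial, and $X<Y$ if all vertices of $X$ precede all vertices of $Y$. Three elementary facts are used throughout. A twist has at most one edge at each vertex. If an edge has both endpoints in an interval of the order, then every edge crossing it has an endpoint in that interval. Inserting new vertices does not change which of the existing edges cross.

As in~\cite{NP23}, the passage from twists to stacks in Theorem~\ref{thm:odag} is a general fact about circle graphs. Davies~\cite{Dav22} showed that under an order of twist size at most $k$, where $k\ge2$, the edges can be partitioned into at most $2k\log_2k+2k\log_2\log_2k+10k$ stacks. Hence it suffices to prove the twist bounds, and Davies' theorem is not used again.

\paragraph{Stellations.}
All our graphs are built from an initial clique, which is an edge in Section~\ref{sect:odag} and a triangle in Section~\ref{sect:up3t}. A step \df{stellates} a clique $C$ of this size: it adds a vertex $x$ adjacent to exactly the vertices of $C$. No clique is stellated twice. A clique of the current graph is \df{open} if it is still to be stellated. Thus a step closes $C$ and opens some of the cliques $(C\setminus\{c\})\cup\{x\}$ with $c\in C$. We are free to choose which open clique to stellate next.

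The \df{owner} of an edge is the endpoint that was added first, where the initial vertices count as added in an arbitrary order.

\paragraph{Anchored orders.}
The rest of this section is needed only for Theorem~\ref{thm:odag}a and Theorem~\ref{thm:up3t}. The edge directions order the vertices of every clique; call the second vertex its \df{anchor}. Suppose that whenever $x$ stellates $C$, there is an edge from the first vertex of $C$ to $x$ and, if $|C|=3$, an edge from $x$ to the third. Insert $x$ immediately before or after the anchor $m$ of $C$, as the direction of $xm$ requires. This produces a vertex order, which we call \df{anchored}. Since $x$ and $m$ occupy the second and third positions in $C\cup\{x\}$,
\begin{equation}
\label{eq:anchor}
\text{every clique opened by this step has anchor $x$ or $m$.}
\end{equation}

Fix the moment just after a vertex $x$ is inserted next to $m$. Call the vertices present at this moment \df{early}, and the others \df{late}. For an early vertex $u$, let $A(u)$ be the union of the cliques that are open at this moment and have anchor $u$. Start a \df{block} $B(u)=\{u\}$, and let each late vertex join the block of the anchor next to which it is inserted. The blocks are intervals at all times. In particular, $B(x)\cup B(m)$ is an interval of the final order.

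\begin{lemma}
\label{lm:local}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item The early neighbors of a late vertex of $B(u)$ lie in $A(u)$.
\item If an edge $f$ with an early owner crosses an edge owned by $x$, then $f$ is incident to $m$, or $f$ joins $A(u)$ to a late vertex of $B(u)$ for some $u\in\{x,m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An open clique with its anchor in $B(u)$ has all its early vertices in $A(u)$. This holds at the fixed moment by definition. It persists, because a newly opened clique gains no early vertex over the stellated one, and by~\eqref{eq:anchor} their anchors lie in the same block. Now apply this to the clique stellated by the late vertex.

(ii) Let $xy$ be the edge owned by $x$. Then $y$ is late, say $y\in B(u)$. By~(i) we have $x\in A(u)$, so $u\in\{x,m\}$ by~\eqref{eq:anchor}. Hence $xy$ lies in the interval $B(x)\cup B(m)$, and $f$ has an endpoint other than $x$ in this interval. That endpoint is either $m$ or late, and in the latter case~(i) applies.
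\qed
\end{proof}

Given a twist $K$ with $|K|\ge4$, we always apply the lemma with $x$ the \df{last owner} of $K$, that is, the last added among the owners of its edges. These owners are distinct, so $x$ is not an initial vertex. One edge $e\in K$ is owned by $x$, and part~(ii) applies to every edge of $K\setminus\{e\}$.

\section{Outerplanar DAGs}
\label{sect:odag}

A maximal oDAG can be built by stellations from any edge of its outer face, called the \df{base} edge. By acyclicity, a vertex $x$ stellates an edge $(s,t)$ in one of three ways:
\[
\textbf{O.1}\ \ (s,x),(x,t);\qquad
\textbf{O.2}\ \ (s,x),(t,x);\qquad
\textbf{O.3}\ \ (x,s),(x,t).
\]
The edges not yet stellated always form a path, since a step replaces one of them by a path of length two. Hence every vertex lies on at most two open edges. Lemmas~\ref{lm:ss}, \ref{lm:mon}, and~\ref{lm:path} below give the three parts of Theorem~\ref{thm:odag}.

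\subsection{Single-Source oDAGs}

Let $G$ be an oDAG with exactly one source. We may assume that $G$ is maximal: adding edges directed along a fixed vertex order creates neither a directed cycle nor a source. Choose a base edge at the source. Then O.3 does not occur. Otherwise the last vertex added by O.3 would remain a second source, as O.1 and O.2 never give a source an incoming edge. Therefore $G$ has anchored orders, the anchor of an edge being its head.

\begin{lemma}
\label{lm:ss}
Every single-source oDAG has a vertex order of twist size at most~$3$.
\end{lemma}

\begin{proof}
Build an anchored order, always stellating an open edge whose tail is rightmost. Suppose that $K$ is a twist with $|K|\ge4$. Let $x$ be its last owner, let $e\in K$ be the edge owned by $x$, and let $(s,m)$ be the edge stellated by $x$. Before this step there is at most one other open edge $(s',m)$ with head $m$, and our rule gives $s'<s$. Thus $A(x)\subseteq\{s,x,m\}$ and $A(m)\subseteq\{s',x,m\}$, where $s'$ is omitted if it does not exist.

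By Lemma~\ref{lm:local}(ii), each edge of $K\setminus\{e\}$ is incident to $m$, or joins $s$ to $B(x)$, or joins $s'$ to $B(m)$. Each type occurs at most once, so all three occur.

If $x<m$, then $s'<s<B(x)<B(m)$, so the edges of the last two types are nested and do not cross. If $m<x$, then both edges added with $x$ have anchor $x$. By Lemma~\ref{lm:local}(i), $e$ lies within $B(x)$, whereas the edge from $s'$ to $B(m)$ lies to the left of $B(x)$. In both cases $K$ is not a twist.
\qed
\end{proof}

Reversing all edges gives the same bound for oDAGs with a single sink.

\subsection{Monotone oDAGs}

An oDAG is \df{monotone} if it can be built from a base edge using only O.2 and O.3. Of the two edges added by O.2, call $(s,x)$ \df{long} and $(t,x)$ \df{short}. For O.3, call $(x,t)$ long and $(x,s)$ short.

Given an open edge $(s,t)=(s_0,t_0)$, stellate it, then stellate the resulting long edge, and continue while the latest long edge is open. The added edges form the \df{ladder} of $(s,t)$. Each step passes from an edge $(s_i,t_j)$ to a long edge $(s_i,t_{j+1})$ or $(s_{i+1},t_j)$, and the short edges form two directed paths $s_p\to\dots\to s_0$ and $t_0\to\dots\to t_q$. Under the order
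\[
s_p<\dots<s_0<t_0<\dots<t_q,
\]
each long edge encloses the preceding one and each short edge joins consecutive vertices. So a ladder is a stack.

\begin{lemma}
\label{lm:mon}
Every monotone oDAG has a vertex order of twist size at most $4$.
\end{lemma}

\begin{proof}
We build the graph in rounds and maintain that \emph{every open edge joins two consecutive vertices}. This holds for the base edge.

In a round, add the ladders of all open edges at once. For each open edge $(s,t)$, insert $s_p,\dots,s_1$ immediately before $s$, and $t_1,\dots,t_q$ immediately after $t$. By the invariant, a vertex is the tail of at most one open edge and the head of at most one. So the round just replaces each old vertex $u$ by an interval $I(u)$, consisting of $u$ with at most one path on each side; see Fig.~\ref{fig:round}. The edges open after the round are short edges of the new ladders, and they join consecutive vertices.

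Now let $K$ be a twist, and consider the last round in which an edge $e$ of $K$ is added, say in the ladder of $(s,t)$. This ladder lies in the interval $I(s)\cup I(t)$, whose only old vertices are $s$ and $t$. Every old edge crossing $e$ is therefore incident to $s$ or $t$, and $K$ has at most two old edges.

Each ladder of the round contributes at most one edge to $K$. The ladders of two vertex-disjoint open edges lie in disjoint intervals, so they do not both contribute. Among any three edges joining consecutive vertices, two are vertex-disjoint. Thus $K$ has at most two new edges, and $|K|\le2+2$.
\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.95cm]
\foreach \a/\b in {0/2,3.5/6.5,8/10}
  \fill[black!10,rounded corners] (\a-0.35,-0.22) rectangle (\b+0.35,0.22);
\draw[blue,thick] (0,0)--(2,0) (4.5,0)--(6.5,0);
\draw[red,thick] (3.5,0)--(4.5,0) (8,0)--(10,0);
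\foreach \a/\b in {2/5.5,1/5.5,1/6.5,0/6.5}
  \draw[blue] (\a,0) to[bend left=45] (\b,0);
\foreach \a/\b in {4.5/9,3.5/9,3.5/10}
  \draw[red] (\a,0) to[bend right=40] (\b,0);
\foreach \a in {0,1,3.5,5.5,6.5,9,10}
  \draw[fill=white] (\a,0) circle (2pt);
\foreach \a in {2,4.5,8}
  \fill (\a,0) circle (2.5pt);
\node at (2,-0.42) {$u$};
\node at (4.4,0.32) {$v$};
\node at (8,0.42) {$w$};
\end{tikzpicture}
\caption{A round with open edges $(u,v)$ and $(v,w)$. The long edges of their ladders are drawn above and below the line, respectively. The intervals $I(u)$, $I(v)$, $I(w)$ are shaded, and old edges are omitted.}
\label{fig:round}
\end{figure}

\subsection{Outerpath DAGs}

An \df{outerpath DAG} is an oDAG whose weak dual, the adjacency graph of its bounded faces, is a path. It suffices to treat maximal ones.\footnote{A bounded face shares at most two edges with other bounded faces. Triangulating it as a strip from one such edge to the other, with new edges directed along a fixed vertex order, keeps the weak dual a path. Vertices on no bounded face can be added at the end, each with at most one neighbor already present. Placing each next to that neighbor creates no crossing.} Take as the base an outer edge of the first triangle of the path. Then at most one edge is open at any time. We write $[s,t]$ for the interval from $s$ to $t$ in the current order, including both ends.

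\begin{lemma}
\label{lm:path}
Every outerpath DAG has a vertex order of twist size at most $4$.
\end{lemma}

\begin{proof}
When $x$ stellates $(s,t)$, we write $\{s,t\}=\{m,p\}$ and insert $x$ next to $m$, as follows. For O.2, put $x$ immediately after $m=t$. For O.3, put $x$ immediately before $m=s$. For O.1, choose the names so that $px$ is not open, and put $x$ next to $m$ between $s$ and $t$.

We claim that \emph{for the open edge $(s,t)$ there are two vertices $a,b$ such that every edge with exactly one endpoint in $[s,t]$ is incident to $a$ or $b$}. This is trivial if the open edge joins consecutive vertices, as the base edge and $mx$ do. If instead $px$ becomes open, then the operation was O.2 or O.3. The interval then gains only $x$, and both new edges lie inside it, so the same $a$ and $b$ still work.

Consider a twist created by this step. The edge $mx$ crosses nothing at this point, so we may assume that the twist consists of $px$ and old edges. As $x$ and $m$ are consecutive, an old edge crossing $px$ is incident to $m$ or crosses $pm=st$. Hence it is incident to $m$, $a$, or $b$, and the twist has at most $1+3$ edges.
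\qed
\end{proof}

\section{Upward Planar $3$-Trees}
\label{sect:up3t}

A DAG is \df{upward planar} if it has a crossing-free drawing in which every edge rises strictly from its tail to its head. Fix such a drawing of a planar $3$-tree. As for every plane $3$-tree, the graph is built from its outer triangle by stellating bounded faces. Write $\langle s,m,t\rangle$ for a face with $s<m<t$. A vertex $x$ inside this face is drawn above $s$ and below $t$, so a stellation adds the edges $(s,x)$ and $(x,t)$. Therefore the graph has anchored orders.

If $x<m$, the stellation replaces $\langle s,m,t\rangle$ by
\[
\langle s,x,t\rangle,\qquad \langle s,x,m\rangle,\qquad \langle x,m,t\rangle .
\]
The case $m<x$ is symmetric under reversing the edges and the order. So a new vertex is the anchor of two bounded faces, and a later stellation of such a face leaves exactly one face with that anchor in its place. Likewise, an outer vertex is the anchor of at most one bounded face.

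\begin{proof}[of Theorem~\ref{thm:up3t}]
We first show that \emph{every} anchored order has twist size at most $5$. Let $K$ be a twist with $|K|\ge4$, let $x$ be its last owner, and let $e\in K$ be owned by $x$. Say that $x$ stellates $\langle s,m,t\rangle$, and assume by symmetry that $x<m$. Before this step there is at most one other open face $\langle s',m,t'\rangle$ with anchor $m$. Thus
\[
A(x)\subseteq\{s,x,m,t\}\quad\text{and}\quad A(m)\subseteq\{x,m,t,s',t'\}.
\]
By Lemma~\ref{lm:local}(ii), each edge of $K\setminus\{e\}$ is incident to one of $m,t,s'$, or joins $s$ to $B(x)$, or joins $B(m)$ to $t'$. Edges of the last two types do not cross, because $s<B(x)<B(m)<t'$. Hence $|K|\le1+3+1$.

To obtain $7$ stacks, stellate depth-first: once a face is stellated, finish its interior before stellating anything outside it. Let $x$ be any inner vertex, with notation as above. If the open face $\langle s',m,t'\rangle$ exists, then it is one of the two faces with anchor $m$ created when $m$ was added. Indeed, $x$ lies in one of these two, and the other is either untouched or finished. So $s'$ and $t'$ are among the at most three neighbors of $m$ added before $m$.

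Suppose that an edge owned by $x$ crosses an edge with an earlier owner $w$. By Lemma~\ref{lm:local}(ii), $w$ is $s$, $m$, $t$, or a neighbor of $m$ added before $m$. These are at most six vertices. Give the outer vertices distinct colors, and color the inner vertices in order of insertion, so that each $x$ avoids the colors of its six vertices. Seven colors suffice. Give each edge the color of its owner. Crossing edges have different owners and hence different colors, so every color class is a stack.
\qed
\end{proof}

\section{Conclusions}

All four twist bounds of~\cite{NP23} follow from inserting vertices next to their neighbors and counting locally. In particular, Lemma~\ref{lm:mon} supplies a short proof of the result on which the bound for general oDAGs~\cite{JMU25} rests.

Two questions remain. First, can an insertion schedule handle all three operations on arbitrary oDAGs, and so give a small bound for the whole class? Second, some upward planar $3$-trees need $5$ stacks~\cite{NP23}, so the largest stack number in this family is $5$, $6$, or $7$. Which is it?

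\end{document}
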